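\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\newenvironment{proof}{\paragraph{\it Proof.}}{$\square$\vskip0.4cm}
\newenvironment{remark}{\paragraph{\it Remark.}}{\vskip0.4cm}
\newenvironment{example}{\paragraph{\it Example.}}{\vskip0.4cm}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\bU}{{\bar U}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Homotopy classes of orbits\\ of symplectic circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct locally free symplectic circle actions on closed
$6$-manifolds for which some, but not all, orbits are contractible. This
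answers a question of Henigman and Karshon, in the lowest possible
dimension. More generally, we show that the fundamental group of a level
set of the circle valued moment map, together with the classes of all the
orbits in it, is subject only to the restrictions which hold for smooth
actions.
\end{abstract}

\section{Introduction}

A Hamiltonian circle action on a closed connected symplectic manifold has a
fixed point, and so its principal orbits are contractible. McDuff and
Salamon \cite{ms} asked whether a {\em free} symplectic circle action can
have contractible orbits. This cannot happen in dimension four (cf.\
\cite{lmp}). Allday and Oprea \cite{ao} found a cohomologically symplectic
example. Kotschick \cite{kotschick} then found symplectic examples in every
even dimension from six on, using the geometry of the K3 surface.

All the orbits of a free action are homotopic. If the action is only
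{\em locally free}, that is if its stabilizers are finite, then an
exceptional orbit is a root of the principal one, and one may ask which
roots occur. In their recent study of symplectic torus actions, Henigman and
Karshon ask whether a locally free symplectic circle action on a closed
connected symplectic manifold can have some, but not all, of its orbits
contractible (Question 8.2 of \cite{hk}).

Our aim is to show that it can, and to determine all the patterns which
occur. Starting from any finitely presented group, a central element and
finitely many roots of that element, we build a six dimensional action whose
principal and exceptional orbits represent the given elements. For the
trivial group and no roots, this recovers Kotschick's existence theorem.

The method is to compactify a flat $4$-torus bundle over a punctured surface
by Lerman's symplectic cut \cite{lerman}. The exceptional orbits appear in
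the divisors added at infinity. The compact spaces so obtained are torus
bundles over orbifold surfaces, of the kind studied by Pelayo \cite{pelayo}.
We then impose relations on the fundamental group by Gompf's device of
summing with a rational elliptic surface \cite{gompf}. The tori along which
we sum are braided, as in the work of Fintushel and Stern \cite{fs}, and are
glued with a shear. Twisted sums along $4$-tori have been used before to
control fundamental groups of $6$-manifolds, for instance by Akhmedov
\cite{akhmedov}. The point here is that the shear can be chosen to commute
with the circle action, and yet to bring the orbit itself into the relation.

\section{Statement of results}

All actions are effective, and $S^1=\R/\Z$. An orbit with stabilizer $\Z_m$
is regarded as the loop $s\mapsto s\cdot p$, $0\leq s\leq 1/m$. It is called
{\em principal} if $m=1$ and {\em exceptional} otherwise.

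\begin{definition}
An orbit datum consists of a finitely presented group $G$, a central element
$z\in G$, and $r\geq 0$ pairs $(g_i,m_i)$, where $g_i\in G$, $m_i\geq 2$ is
an integer, and $g_i^{m_i}=z$.
\end{definition}

In Section~\ref{tools} we attach an orbit datum to a locally free symplectic
action, and describe the cuts and sums which we need. In Section~\ref{flat}
we start from an orbit datum and define a flat bundle $U$. There we also
introduce an example, which we follow through the rest of the paper. We
compactify $U$ in Section~\ref{compact}, find a supply of invariant tori in
Section~\ref{tori}, and complete the construction in Section~\ref{main}. The
results are the following.

\begin{itemize}
\item
Every orbit datum comes from a locally free symplectic circle action on a
closed connected symplectic $6$-manifold $M$, with $\pi_1(M)=G\times\Z$
(Theorem~\ref{realize}).

\item
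There is a locally free symplectic circle action on a closed connected
symplectic $2n$-manifold with some, but not all, orbits contractible if and
only if $n\geq 3$ (Corollary~\ref{answer}).

\item
Contractibility of an orbit is detected neither by its homology class nor by
its stabilizer, and the orbits of a free symplectic action can have any
order in the fundamental group (Corollary~\ref{more}).
\end{itemize}

\section{Orbits, cuts and sums}
\label{tools}

The material in this section is standard. We include proofs in order to keep
track of the circle action and of fundamental groups.

\subsection{Orbits}

Let $S^1$ act locally freely and symplectically on a closed connected
$(M,\omega)$, with generating vector field $X$. Every real cohomology class
has an invariant representative. So, after perturbing and rescaling $\omega$
among invariant symplectic forms, we may suppose that it is integral.

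The closed form $i_X\omega$ then has integer periods, since these are the
areas of tori swept out by loops. It has no zeros, so it is not exact, and
its period group is $l\Z$ for some $l>0$. Hence $i_X\omega=d\mu$ for an
invariant fibration
$$\mu:M\rightarrow\R/l\Z$$
with connected fibres. This is the circle valued moment map of
\cite{mcduff}. Let $P$ be a fibre and $G=\pi_1(P)$. By the homotopy sequence
of the fibration, $G$ injects into $\pi_1(M)$.

\begin{lemma}
The class $z\in G$ of a principal orbit is central. If $g\in G$ is
represented by an orbit with stabilizer $\Z_m$, then $g^m=z$.
\label{necessary}
\end{lemma}

\begin{proof}
The action $S^1\times P\rightarrow P$ induces a homomorphism
$\Z\times G\rightarrow G$ which is the identity on $G$ and sends the
generator of $\Z$ to $z$. So $z$ is central. The loops $s\mapsto s\cdot p$,
$0\leq s\leq 1$, are all freely homotopic, and such a loop runs $m$ times
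round an orbit with stabilizer $\Z_m$.
\end{proof}

Choosing one orbit from each connected component of each exceptional orbit
type in $P$, we therefore obtain an orbit datum. In low dimensions there is a
further restriction (cf.\ \cite{mcduff}, \cite{lmp}).

\begin{proposition}
If $\dim M\leq 4$, then every orbit has infinite order in $\pi_1(M)$.
\label{four}
\end{proposition}

\begin{proof}
It is enough to show that $z$ has infinite order in $G$. If $\dim M=2$, then
$P$ is a single orbit and this is clear.

Let $\dim M=4$, and choose an invariant $1$-form $\alpha$ with
$\alpha(X)=1$. The forms $d\alpha$ and $\sigma=\omega-\alpha\wedge d\mu$ are
basic, and every basic $4$-form vanishes. Therefore $\alpha\wedge d\alpha$ is
closed, and
$$d(\alpha\wedge\sigma)=\alpha\wedge d\alpha\wedge d\mu.$$
Integrating over $M$ gives $\int_P\alpha\wedge d\alpha=0$. As $P/S^1$ is a
closed connected oriented $2$-orbifold, it follows that $d\alpha|_P=d\beta$
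for a basic $1$-form $\beta$ on $P$. The closed form $\alpha|_P-\beta$ has
integral $1$ over $z$.
\end{proof}

\subsection{Symplectic cuts}

\begin{notation}
Fix a positive integer $L$. Let
\begin{itemize}
\item $(t,\theta,x,y)$ be the coordinates on $\R^4$, and
$\tau,\vt,\xi,\eta$ the corresponding basis of $\Z^4$,
\item $T=\R^4/\Z^4$, with the symplectic form
$\omega_T=L\,dt\wedge d\theta+dx\wedge dy$,
\item $S^1$ act on $T$ by translating $\theta$.
\end{itemize}
\end{notation}

Let $m\geq 2$ and let $v\in\Z^4$ be primitive. Define $W(m,v)$ to be the
quotient of $(0,\epsilon)\times\R\times T$, with the form
$d\rho\wedge d\phi+\omega_T$, by the group generated by
$$\delta:(\rho,\phi,u)\mapsto(\rho,\phi+1,u+v/m).$$
This is a flat $T$-bundle over a punctured disc. Lifting $\delta$ to the
universal cover by the same formula, we identify its fundamental group with
$\langle\delta\rangle\times\Z^4$.

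The Hamiltonian flow of $\rho$ has period $m$. We close the end
$\rho\rightarrow 0$ by collapsing the orbits of this flow, which is the
symplectic cut of \cite{lerman}. In our case the result can be written down
explicitly.

\begin{lemma}
The space $W(m,v)$ is the complement of a $4$-torus $Z$ in a symplectic
manifold $\bar W(m,v)$, which is proper over the disc and to which the circle
action extends. Moreover:
\begin{enumerate}
\item $\pi_1(\bar W(m,v))$ is the quotient of $\pi_1(W(m,v))$ by
$(\delta^m,-v)$;
\item if $v=\vt$, then every orbit in $Z$ has stabilizer $\Z_m$ and
represents $\delta$;
\item if the coefficient of $\xi$ in $v$ is $\pm1$, then $S^1$ acts freely
on $Z$.
\end{enumerate}
\label{cut}
\end{lemma}

\begin{proof}
Put $\zeta=\sqrt{m\rho/\pi}\,e^{2\pi i\phi/m}$ and
$D=\{\zeta\in\C:\pi|\zeta|^2<m\epsilon\}$. The standard area form of $D$ is
$d\rho\wedge d\phi$. Let
$$\bar W(m,v)=(D\times T)/\Z_m,$$
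where the generator acts by $(\zeta,u)\mapsto(e^{2\pi i/m}\zeta,u+v/m)$.
This action is symplectic and commutes with $S^1$. It is free because $v$ is
primitive. The locus $\zeta\neq0$ is $W(m,v)$, and the locus $\zeta=0$ is
$Z=\R^4/\Lambda$, where $\Lambda=\Z^4+\Z\,v/m$.

Now $\bar W(m,v)$ retracts onto $Z$, and the map
$\pi_1(W(m,v))\rightarrow\Lambda$ sends $(\delta^k,n)$ to $kv/m+n$. This
proves the first assertion. The stabilizer of a point of $Z$ is
$(\Lambda\cap\R\vt)/\Z\vt$, and its orbit represents the positive generator
of $\Lambda\cap\R\vt$. That generator is $\vt/m$ in the second case and $\vt$
in the third.
\end{proof}

\subsection{Symplectic sums}

\begin{definition}
A standard torus in a symplectic $6$-manifold $N$ with a symplectic circle
action is an embedding $j:T\rightarrow N$ which extends to an equivariant
symplectic embedding of $T\times D$. Here $D\subset\C$ is a small disc about
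$0$, on which $S^1$ acts trivially.
\end{definition}

\begin{lemma}
Let $N$ be closed and connected, and let $j$ be a standard torus in $N$.
There is a closed connected symplectic $6$-manifold $N'$ with a symplectic
circle action such that:
\begin{enumerate}
\item $N\setminus j(T)$ is an invariant open subset of $N'$, and the action
is free on its complement;
\item $\pi_1(N')$ is the quotient of $\pi_1(N)$ by the normal closure of
$j_*\xi$ and $j_*\eta$, compatibly with the maps from
$\pi_1(N\setminus j(T))$.
\end{enumerate}
\label{sum}
\end{lemma}

\begin{proof}
Let $E$ be the blowup of $\C P^2$ at the nine base points of a generic pencil
of cubics, and let $C\subset E$ be a smooth fibre. We use the well known fact
that $E\setminus C$ is simply connected (see \cite{gompf}). Choose a K\"ahler
form $\omega_E$ for which $C$ has area $1$, and put
$$B=(\R^2/\Z^2)\times E,\qquad \omega_B=L\,dt\wedge d\theta+\omega_E.$$
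The circle acts freely on $B$ by translating $\theta$. The normal bundle of
$C$ is trivial. By the theorems of Moser and Weinstein,
$(\R^2/\Z^2)\times C$ is thus the image of a standard torus $j_B$, with
$x,y$ coordinates on $C$.

Take the same disc $D$, of radius $\epsilon$, for $j$ and $j_B$. Glue
$N\setminus j(T)$ to $B\setminus j_B(T)$ along $T\times(D\setminus0)$ by
$$(u,se^{i\phi})\mapsto(u,\sqrt{\epsilon^2-s^2}\,e^{-i\phi}).$$
The result $N'$ is the symplectic sum of \cite{gompf}. The gluing map is
equivariant, which gives the first assertion.

The map from $\pi_1(T\times(D\setminus 0))=\Z^5$ to
$\pi_1(B\setminus j_B(T))=\Z^2$ is onto. Its kernel is generated by $\xi$,
$\eta$ and the meridian. By van Kampen's theorem, $\pi_1(N')$ is obtained
from $\pi_1(N\setminus j(T))$ by killing these three elements. Killing the
meridian alone gives $\pi_1(N)$, and the second assertion follows.
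\end{proof}

\section{The flat bundle $U$}
\label{flat}

From now on we fix an orbit datum.

\begin{notation} Let
\begin{itemize}
\item $L$ be the least common multiple of the $m_i$, with $L=1$ if $r=0$,
\item $s_1,\dots,s_q$ be elements which generate $G$ together with $z$ and
the $g_i$,
\item $\Sigma$ be the complement of $3r$ points in a closed surface of genus
$q$, and $\omega_\Sigma$ the restriction of an area form on the closed
surface,
\item $\tilde\Sigma$ be the universal cover of $\Sigma$, with deck group
$$F=\Big\langle a_l,b_l,\alpha_i,\beta_i,\gamma_i\ \Big|\
\prod_{l=1}^q[a_l,b_l]\prod_{i=1}^r\alpha_i\beta_i\gamma_i\Big\rangle,$$
where $\alpha_i,\beta_i,\gamma_i$ are positively oriented loops round the
punctures.
\end{itemize}
\end{notation}

Define a homomorphism $h:F\rightarrow\R^4$ by $h(a_l)=h(b_l)=0$ and
$$h(\alpha_i)=\frac{\vt}{m_i},\qquad
h(\beta_i)=\frac{\xi-\vt}{m_i},\qquad
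h(\gamma_i)=-\frac{\xi}{m_i}.$$
These three vectors add up to zero, so $h$ is well defined. Its values lie in
$\frac1L(\Z\vt+\Z\xi)$.

\begin{definition}
Let $U$ be the quotient of
$(\tilde\Sigma\times\R^4,\omega_\Sigma+\omega_T)$ by the action of
$F\times\Z^4$ given by
$$(f,n)\cdot(p,u)=(fp,\,u+h(f)+n).$$
\end{definition}

Thus $U$ is a flat $T$-bundle over $\Sigma$, with $\pi_1(U)=F\times\Z^4$.
Translation of $\theta$ is a free symplectic circle action on $U$, whose
orbits represent $\vt$. The coordinates $t$ and $y$ descend to maps
$U\rightarrow\R/\Z$.

\begin{lemma}
There is a surjective homomorphism $\Phi:\pi_1(U)\rightarrow G\times\Z$ which
sends $\tau$ to the generator of $\Z$, sends $b_l,\gamma_i,\xi,\eta$ to the
identity, and satisfies
$$\Phi(a_l)=s_l,\qquad\Phi(\alpha_i)=g_i,\qquad\Phi(\beta_i)=g_i^{-1},\qquad
\Phi(\vt)=z.$$
Its kernel is normally generated by $\xi$, $\eta$ and finitely many elements
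of the form $(w,k\vt)$, with $w\in F$ and $k\in\Z$.
\label{Phi}
\end{lemma}

\begin{proof}
The relation of $F$ is respected, and the image of $\Z^4$ is central, so
$\Phi$ is well defined. It is onto by the choice of the $s_l$. Its kernel is
the product of $\Z\xi+\Z\eta$ with the kernel of
$F\times\Z\vt\rightarrow G$. The latter is the kernel of a surjection from a
finitely generated group to a finitely presented one, and so is the normal
closure of a finite set.
\end{proof}

\begin{example}
The simplest datum relevant to the question of Henigman and Karshon has
$G=\Z_2$, $z=1$, $r=1$, $m_1=2$ and $g_1\neq1$. Here $L=2$, and we may take
$q=0$. Then $\Sigma$ is a sphere with three punctures. The holonomies round
them are the translations by the three nonzero elements of a Klein four-group
$V\subset T$.
\end{example}

\section{The compactification $\bU$}
\label{compact}

Choose a Darboux disc round each puncture of $\Sigma$. Over the punctured
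discs corresponding to $\alpha_i$, $\beta_i$ and $\gamma_i$, the bundle $U$
is, respectively,
$$W(m_i,\vt),\qquad W(m_i,\xi-\vt),\qquad W(m_i,-\xi).$$
Let $\bU$ be obtained by closing all these ends as in Lemma~\ref{cut}, and let
$Z_i$ be the torus added at the puncture $\alpha_i$.

\begin{proposition}
The space $\bU$ is a closed connected symplectic $6$-manifold with a
symplectic circle action, which is free outside $Z_1\cup\dots\cup Z_r$. The
orbits in $Z_i$ have stabilizer $\Z_{m_i}$ and represent $\alpha_i$. The
homomorphism $\Phi$ descends to a surjection
$$\bar\Phi:\pi_1(\bU)\rightarrow G\times\Z.$$
\label{Ubar}
\end{proposition}

\begin{proof}
All but the last assertion follow directly from Lemma~\ref{cut}. By the same
lemma and van Kampen's theorem, $\pi_1(\bU)$ is the quotient of $\pi_1(U)$ by
the normal closure of the elements
$$(\alpha_i^{m_i},-\vt),\qquad(\beta_i^{m_i},\vt-\xi),\qquad
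(\gamma_i^{m_i},\xi).$$
Their images under $\Phi$ are $g_i^{m_i}z^{-1}$, $g_i^{-m_i}z$ and $1$, all of
which are trivial.
\end{proof}

\begin{remark}
The punctures $\beta_i$ and $\gamma_i$ balance $\alpha_i$, both in the
holonomy and in the group $G$, without creating exceptional orbits. This is
why we need no condition on the product of the $g_i$, or on $\sum 1/m_i$.
\end{remark}

\begin{example}
In our example $\bU$ is diffeomorphic to $(S^2\times T)/V$, where $V$ acts on
$S^2$ by the half turns about three perpendicular axes. Of the three added
tori only $Z_1$ contains exceptional orbits. At this stage every orbit still
has infinite order.
\end{example}

\section{Standard tori in $U$}
\label{tori}

It remains to kill the kernel of $\bar\Phi$. The next proposition provides one
standard torus for each relation.

\begin{proposition}
For any $w\in F$ and $k\in\Z$ there is a standard torus $j:T\rightarrow U$
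with $t\circ j=t$ and
$$j_*\xi=\xi,\qquad j_*\eta=(w,\,k\vt+\eta).$$
For any finite list of pairs $(w,k)$, these tori can be chosen pairwise
disjoint.
\label{standard}
\end{proposition}

\begin{proof}
Choose a smooth path $\tilde c:\R\rightarrow\tilde\Sigma$ with
$\tilde c(y+1)=w\,\tilde c(y)$. It covers a loop
$c:\R/\Z\rightarrow\Sigma$, which need not be embedded or immersed. Write
$$h(w)+k\vt=a\vt+b\xi,$$
and note that $La\in\Z$. Define
$\tilde\jmath:\R^4\rightarrow\tilde\Sigma\times\R^4$ by
\begin{equation}
\tilde\jmath(t,\theta,x,y)=
\big(\tilde c(y);\ t,\ \theta+ay,\ x+by-La\,t,\ y\big).
\label{shear}
\end{equation}
Translating the argument by $\tau$, $\vt$, $\xi$ or $\eta$ changes the value
by the deck transformation
$$\tau-La\,\xi,\qquad\vt,\qquad\xi,\qquad(w,\,k\vt+\eta),$$
respectively. Hence $\tilde\jmath$ descends to an equivariant map
$j:T\rightarrow U$, which preserves $t$ and has the stated effect on $\xi$ and
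$\eta$.

The $\R^4$-component of $\tilde\jmath$ is a linear isomorphism, so $j$ is an
immersion. It preserves $y\in\R/\Z$. For fixed $y$ it maps into a single fibre
of $U$, where $t$, $\theta$ and then $x$ can be read off modulo $1$ from
(\ref{shear}), since $La$ is an integer. So $j$ is an embedding.

The form $\omega_\Sigma$ pulls back to zero, because $\tilde c$ depends on one
variable only. The pullback of the symplectic form of $U$ is therefore
$$L\,dt\wedge(d\theta+a\,dy)+(dx+b\,dy-La\,dt)\wedge dy=\omega_T.$$

The horizontal distribution of the flat bundle $U$ is invariant, and is
complementary to the tangent bundle of $j(T)$. So the normal bundle of $j$ is
equivariantly isomorphic to the pullback of $c^*T\Sigma$ under
$y:T\rightarrow\R/\Z$. As $\Sigma$ is orientable, this bundle has an invariant
frame. Rescaling one vector of the frame, we get an equivariant trivialization
of the symplectic normal bundle. The equivariant symplectic neighbourhood
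theorem now shows that $j$ is a standard torus.

Finally, the projection and the map $y$ together send $j(T)$ onto the graph of
$c$ in the $3$-manifold $\Sigma\times\R/\Z$. After a small perturbation of the
loops, finitely many such graphs are pairwise disjoint. The corresponding tori
are then disjoint as well.
\end{proof}

\begin{remark}
The term $ay$ in (\ref{shear}) is what brings the orbit into the class
$j_*\eta$. By itself it would change the symplectic form. The term $-La\,t$
corrects this, and it is well defined on $T$ because $L$ clears the
denominators of the holonomy.
\end{remark}

\section{The manifold $M$}
\label{main}

\begin{theorem}
Let $(G,z,(g_i,m_i)_{1\leq i\leq r})$ be an orbit datum. There is a closed
connected symplectic $6$-manifold $M$, with a locally free symplectic circle
action and an isomorphism $\pi_1(M)\cong G\times\Z$, such that:
\begin{enumerate}
\item the principal orbits represent $z$;
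\item the exceptional orbits fill $r$ disjoint $4$-tori $Z_1,\dots,Z_r$;
\item the orbits in $Z_i$ have stabilizer $\Z_{m_i}$ and represent the
conjugacy class of $g_i$;
\item the action has a circle valued moment map whose fibres are connected,
with fundamental group the factor $G$.
\end{enumerate}
\label{realize}
\end{theorem}

\begin{proof}
By Lemma~\ref{Phi} and Proposition~\ref{Ubar}, the kernel of $\bar\Phi$ is
normally generated by $\xi$, $\eta$ and finitely many elements
$(w_\nu,k_\nu\vt)$, $1\leq\nu\leq d$. Put $(w_0,k_0)=(1,0)$. Let
$j_0,\dots,j_d$ be disjoint standard tori in $U$ for these pairs, given by
Proposition~\ref{standard}. Apply Lemma~\ref{sum} to $\bU$ along each of them
in turn, using disjoint neighbourhoods contained in $U$, and call the result
$M$.

Then $\pi_1(M)$ is the quotient of $\pi_1(\bU)$ by the normal closure of $\xi$
and of the elements
$$(w_\nu,\,k_\nu\vt+\eta),\qquad 0\leq\nu\leq d.$$
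For $\nu=0$ this element is $\eta$. The normal closure is therefore exactly the
kernel of $\bar\Phi$, and $\bar\Phi$ induces an isomorphism
$\pi_1(M)\cong G\times\Z$.

The sums add only free orbits and leave the tori $Z_i$ untouched. Since
$\Phi(\vt)=z$ and $\Phi(\alpha_i)=g_i$, the first three assertions follow from
Proposition~\ref{Ubar}.

The map $t$ extends over $\bU$, because the vectors used in the cuts have no
$\tau$-component. It is also defined on each copy of $B$, and the gluing maps
preserve it. We obtain $t:M\rightarrow\R/\Z$ with $i_X\omega=-L\,dt$. This is
a fibration, and it induces the projection $G\times\Z\rightarrow\Z$. Its
homotopy sequence gives the last assertion.
\end{proof}

\begin{example}
In our example three tori suffice, with $(w,k)$ equal to $(1,0)$, $(1,1)$ and
$(\gamma_1,0)$. The first sum kills $\xi$ and $\eta$. The second kills the
principal orbit $\vt$, and leaves the group $V\times\Z$. The third kills
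$\gamma_1$, so that
$$\pi_1(M)=\langle\alpha_1\mid\alpha_1^2\rangle\times\Z.$$
The orbits in $Z_1$ represent the nontrivial element $\alpha_1$, and all the
other orbits are contractible.
\end{example}

We can now answer Question 8.2 of \cite{hk}.

\begin{corollary}
There is a closed connected symplectic $2n$-manifold with a locally free
symplectic circle action, some but not all of whose orbits are contractible,
if and only if $n\geq3$.
\label{answer}
\end{corollary}

\begin{proof}
For $n\geq3$ take the product of the manifold in the example with
$\C P^{n-3}$, on which the circle acts trivially. For $n\leq2$ no orbit is
contractible, by Proposition~\ref{four}.
\end{proof}

\begin{corollary}
Each of the following occurs for a symplectic circle action on a closed
connected symplectic $6$-manifold.
\begin{enumerate}
\item The action is locally free, every orbit is zero in $H_1(M,\Z)$, and some
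but not all orbits are contractible.
\item The action is locally free, and of two orbits with the same prescribed
stabilizer $\Z_m$, $m\geq 2$, one is contractible while the other has order
$m$ in $\pi_1(M)$.
\item The action is free, and its orbits have a prescribed finite order
$k\geq1$ in $\pi_1(M)$.
\end{enumerate}
\label{more}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{realize}. For the first, take the perfect group $G=A_5$,
with $z=1$, $r=1$, $m_1=2$ and $g_1$ an involution. For the second, take
$G=\Z_m$, $z=1$, $r=2$ and $m_1=m_2=m$, with $g_1$ trivial and $g_2$ a
generator. For the third, take $G=\Z_k$, with $z$ a generator and $r=0$.
\end{proof}

\begin{remark}
1. From dimension eight on, the existence statement in Corollary~\ref{answer}
can also be deduced from \cite{kotschick}. Let $N$ carry a free symplectic
action with contractible orbits, and divide $N\times S^2$ by the involution
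which acts by $\frac12\in S^1$ on $N$ and by a half turn on $S^2$. The orbits
over the poles do not lift to loops, while all the others are contractible.
This argument gives neither dimension six nor arbitrary orbit data.

2. By Lemma~\ref{necessary} and Theorem~\ref{realize}, the possible orbit data
are completely determined in every even dimension from six on. We do not
determine all the possibilities for the full group $\pi_1(M)$. In general it
is a semidirect product $G\rtimes\Z$, and our construction always yields the
direct product.
\end{remark}

\begin{thebibliography}{99}

\bibitem{akhmedov} A. Akhmedov, Symplectic Calabi--Yau $6$-manifolds,
{\em Adv. Math.} {\bf 262} (2014).

\bibitem{ao} C. Allday and J. Oprea, A c-symplectic free $S^1$-manifold with
contractible orbits and $\mathrm{cat}=\frac12\dim$,
{\em Proc. Amer. Math. Soc.} {\bf 134} (2006).

\bibitem{fs} R. Fintushel and R. Stern, Symplectic surfaces in a fixed
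homology class, {\em J. Differential Geom.} {\bf 52} (1999).

\bibitem{gompf} R. Gompf, A new construction of symplectic manifolds,
{\em Ann. of Math.} {\bf 142} (1995).

\bibitem{hk} R. Henigman and Y. Karshon, Symplectic torus actions with
non-contractible orbits, arXiv:2607.21159.

\bibitem{kotschick} D. Kotschick, Free circle actions with contractible orbits
on symplectic manifolds, {\em Math. Z.} {\bf 252} (2006).

\bibitem{lmp} F. Lalonde, D. McDuff and L. Polterovich, On the flux
conjectures, in {\em Geometry, topology, and dynamics}, CRM Proc. Lecture
Notes {\bf 15}, Amer. Math. Soc., 1998.

\bibitem{lerman} E. Lerman, Symplectic cuts, {\em Math. Res. Lett.} {\bf 2}
(1995).

\bibitem{mcduff} D. McDuff, The moment map for circle actions on symplectic
manifolds, {\em J. Geom. Phys.} {\bf 5} (1988).

\bibitem{ms} D. McDuff and D. Salamon, {\em Introduction to symplectic
topology}, second edition, Oxford University Press, 1998.

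\bibitem{pelayo} \'A. Pelayo, Symplectic actions of $2$-tori on $4$-manifolds,
{\em Mem. Amer. Math. Soc.} {\bf 204} (2010).

\end{thebibliography}

\end{document}
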